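\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fmms}{\mathrm{FMMS}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{One Half Is the Asymptotic Maximin Share Threshold\\ for Submodular Agents under Matroid Intersection Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the division of indivisible items among agents who have submodular objectives and individual combinatorial constraints. The feasible maximin share (FMMS) of an agent is the largest value that she can attain in each of $n$ disjoint feasible sets, where $n$ is the number of agents. We determine the fraction of this share that can be guaranteed to everyone as $n$ grows. For every fixed $p$, if each constraint is an intersection of $p$ matroids, or more generally a $p$-matchoid, then some allocation gives every agent a $1/2-o(1)$ fraction of her FMMS. The objectives need not be monotone. The constant is optimal: for every $n\ge2$, no guarantee above $1/2$ is possible, even with monotone objectives and one partition matroid per agent. Thus the threshold depends neither on the number of matroids nor on monotonicity. The guarantees previously designed for this setting decay as $1/\Theta(p)$, and those inherited from XOS valuations approach $1/3$.
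\end{abstract}

\section{Introduction}

When several parties share a pool of resources, each of them usually faces an optimization problem of her own. Her returns diminish as she collects items, and only certain combinations of items are usable. For example, research groups that share a telescope gain less from an observation if they already hold a similar one. A group may also be limited both in its observations per night and in its observations per instrument. It then has a submodular objective and a constraint given by two matroids.

Amanatidis, Birmpas, Lazos, Leonardi and Reiffenh\"auser \cite{ABLLR} study this model. They adapt the maximin share of Budish \cite{Bud} to it: an agent imagines forming $n$ disjoint feasible sets and receiving the worst one. Under $p$-system constraints, their Round-Robin protocol shows that a $1/(p+3)$ fraction of this \emph{feasible maximin share} (FMMS) is attainable for monotone objectives, and a $1/(4p+7)$ fraction for non-monotone ones. They leave open the problem of finding tight factors.

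A tight answer is known for unconstrained additive objectives when there are many agents: the attainable fraction tends to $1$ \cite{FGlarge,Lin}. We find the corresponding limit for submodular objectives under matroid intersection constraints.

\smallskip
\noindent\textbf{Our Contribution.}
We allow each agent her own $p$-matchoid constraint. This class contains cardinality constraints, intersections of $p$ matroids, and matchings in hypergraphs of rank $p$.

\begin{itemize}
\item \textbf{Half of the share for every agent.} For all $p$ and $\eps>0$, every instance with sufficiently many agents has a $(1/2-\eps)$-FMMS allocation (Theorem \ref{thm:main}). The objectives may be non-monotone. Nothing is assumed about the number of items, their values, or any similarity between agents.
\item \textbf{A matching impossibility.} For every $n\ge2$, there is an instance with monotone objectives and partition matroid constraints in which some agent must receive at most half of her share (Theorem \ref{thm:tight}).
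\end{itemize}

The best previous guarantee for this setting tends to $1/3$, and follows from work on XOS valuations \cite{FGxos}. Our result concerns existence, and the number of agents that it requires is very large. It does not cover all $p$-systems; see Section \ref{sec:discussion}.

\smallskip
\noindent\textbf{Technical Challenges.}
Each set in an agent's maximin partition has a \emph{head} of boundedly many important items and a \emph{tail} of tiny ones. Heads are hard to pack, because the same few items may occur together in the heads of many agents. We remove this correlation by taking the first item of a head from one set, the second from another, and so on. Within a suitable subfamily of the partition, almost all such mixed heads are feasible. Moreover, on average, a mixed head together with half of a tail is worth about half of the share (Section \ref{sec:plans}).

Tails cannot be mixed without violating the constraints, so each agent must get half of a single tail. We obtain this from a random process in which an agent makes progress towards being served at the same rate at which her options deteriorate.

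Two further difficulties arise because every agent must be satisfied. First, the heads may use up the important items exactly. We create slack by serving a small group of agents early, with sets that use each item at only two thirds of the usual rate. Second, one agent's set may contain everything that another agent values. We let the second agent ignore such a set, and arrange that its owner barely notices.

\smallskip
\noindent\textbf{Related Work.}
For unconstrained monotone submodular objectives, the guarantees of Barman and Krishnamurthy \cite{BK} and Ghodsi et al.\ \cite{GHS} were improved to $10/27$ by Ben Uziahu and Feige \cite{BUF}. Maximin shares for additive objectives under a common hereditary constraint were studied by Li and Vetta \cite{LV} and Hummel \cite{Hum}.

The value of the best feasible subset of a set, under a submodular objective, is an XOS function of that set. Results for XOS valuations therefore apply to our model. Li and Sun \cite{LS} obtain $5/16$ for all $n$. Feige and Grinberg \cite{FGxos} obtain a ratio tending to $1/3$; see also the account in \cite{FR}. Ghodsi et al.\ \cite{GHS} show that $1/2$ cannot be exceeded for XOS valuations, and our impossibility realizes an obstruction of the same kind with partition matroids. Constant guarantees for subadditive valuations appear in \cite{FF,NPS}.

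Our packing of heads is a reweighted random greedy process in the tradition of the R\"odl nibble and its fractional form due to Kahn \cite{Kahn}. For tails we track an agent's surplus over her target, as in the margin potentials of \cite{FGxos,FR}. Counterparts of the factor $1/2$ in that step are familiar from online contention resolution \cite{Ala}.

\section{Preliminaries}

Let $M$ be a finite set of items. Agent $i\in[n]$ has a non-negative submodular objective $f_i$ with $f_i(\emptyset)=0$. We write $f(x\mid S)=f(S\cup\{x\})-f(S)$, so submodularity means $f(x\mid S)\ge f(x\mid T)$ for $S\subseteq T$ and $x\notin T$. For a vector $w$ on the items, $w(S)=\sum_{x\in S}w(x)$.

\begin{definition}
A \emph{$p$-matchoid} is given by a collection of matroids on subsets of $M$, with each item belonging to at most $p$ ground sets. A set is \emph{feasible} if its intersection with each ground set is independent in the corresponding matroid.
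\end{definition}

\begin{definition}
The \emph{feasible maximin share} $\fmms_i$ is the maximum of $\min_j f_i(B_j)$ over disjoint sets $B_1,\dots,B_n$ that are feasible for $i$. A \emph{$\rho$-FMMS allocation} consists of disjoint sets $A_1,\dots,A_n$ such that $A_i$ is feasible for $i$ and $f_i(A_i)\ge\rho\,\fmms_i$.
\end{definition}

We use Ramsey's theorem, the minimax theorem, and the following three results.

\begin{lemma}[Buchbinder et al.\ \cite{BFNS}]\label{lem:sample}
If $g$ is non-negative and submodular, and a random set $S$ contains each item with probability at most $q$, then $\E g(S)\ge(1-q)g(\emptyset)$.
\end{lemma}

\begin{lemma}[Bez\'akov\'a and Dani \cite{BD}, following \cite{LST}]\label{lem:round}
Let $w_i,y_i\in\mathbb R_{\ge0}^M$, with $\sum_i y_i(x)\le1$ for every $x$. There are disjoint sets $T_i\subseteq\operatorname{supp}y_i$ such that
\[
w_i(T_i)\ge\sum_x w_i(x)y_i(x)-\max_{x\in\operatorname{supp}y_i}w_i(x).
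\]
\end{lemma}

\begin{lemma}[Freedman \cite{Fre}]\label{lem:freedman}
Let $X_1,X_2,\dots$ be adapted random variables with $|X_t|\le b$, and let $\E_t$ denote expectation given the history before step $t$. The probability that, for some $T$,
\[
\Big|\sum_{t\le T}(X_t-\E_tX_t)\Big|\ge a
\quad\text{and}\quad
\sum_{t\le T}\E_tX_t^2\le v
\]
is at most $2\exp(-a^2/(2v+2ab))$.
\end{lemma}

\subsection{Bundles and Their Weights}

We may assume that all shares are positive. Indeed, if some share is positive, we can replace each agent of share zero by a copy of an agent of positive share, and finally give her the empty set. Scale the objectives so that $\fmms_i=1$.

For each agent fix $n$ disjoint feasible sets of value at least $1$, each inclusion-minimal with this property. We call them her \emph{bundles}. By minimality and submodularity, all marginal values inside a bundle are positive. Order each bundle $B$ of agent $i$ greedily, by largest marginal value, as $x_1(B),x_2(B),\dots$. Let $B_{\le s}$ consist of its first $s$ items, or of all its items if $|B|<s$. Define
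\[
a_i(x_s(B))=\frac{f_i(x_s(B)\mid B_{\le s-1})}{f_i(B)},
\]
and let $a_i$ be zero outside her bundles. These \emph{weights} are non-increasing along each bundle, and submodularity gives
\begin{equation}\label{eq:weights}
a_i(B)=1,\qquad a_i(x_s(B))\le 1/s,\qquad f_i(T)\ge a_i(T)\ \text{ for all }T\subseteq B.
\end{equation}

An item $x$ is \emph{large} for $i$ if $\{x\}$ is feasible for her and $f_i(\{x\})\ge1/2$. A bundle is \emph{plain} if it contains no item that is large for its owner. A plain bundle has value below $3/2$, so its items satisfy
\begin{equation}\label{eq:plain}
a_i(x_s(B))<1/2,\qquad f_i(x_s(B)\mid B_{\le s-1})\le 2a_i(x_s(B)).
\end{equation}

\section{The Threshold Is One Half}

\begin{theorem}\label{thm:main}
For every integer $p\ge1$ and every $\eps>0$, there is $n_0$ such that every instance with $n\ge n_0$ agents, non-negative submodular objectives and individual $p$-matchoid constraints has a $(1/2-\eps)$-FMMS allocation.
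\end{theorem}

\begin{proof}
We assume $\eps\le1/100$ and obtain $1/2-6\eps$, which suffices. The core of the argument is the following statement, proved in Sections \ref{sec:plans} and \ref{sec:process}.

\begin{theorem}\label{thm:plain}
There is $k_0=k_0(p,\eps)$ with the following property. If $k\ge k_0$ agents have $k$ plain bundles each, then they can be given disjoint feasible sets of value at least $1/2-6\eps$, using only items from these bundles.
\end{theorem}

After large items have been handed out, fewer than $k_0$ agents may remain. To handle this case, we choose in advance who is allowed to remain. The next lemma is proved immediately after this proof.

\begin{lemma}\label{lem:ramsey}
For every $R$ there is $N$ with the following property. Suppose that each of $N$ agents has at most $R$ plain bundles, indexed as $B_i^1,B_i^2,\dots$. Then there is a set $K$ of $R$ of these agents such that, whenever some agents in $K$ choose bundles with distinct indices, their chosen bundles have disjoint subsets of weight at least $1/2-3\eps$ each.
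\end{lemma}

Set $R=\lceil2k_0^2/\eps\rceil$ and $n_0=N+R$. Call an agent \emph{narrow} if she has at most $R$ plain bundles, and \emph{flexible} otherwise. If more than $n-R$ agents are narrow, choose $K$ among them by Lemma \ref{lem:ramsey}. Otherwise let $K=\emptyset$.

There are at most $n-R$ narrow agents outside $K$, and each has at least $n-R$ large items. Match them greedily to large items, and extend this to a maximal matching between agents and their large items. Each matched agent receives her item and leaves.

Suppose that $k$ agents remain. Only $n-k$ items were removed, so each remaining agent has at least $k$ untouched bundles. These are plain, because all her large items were removed. If $k\ge k_0$, Theorem \ref{thm:plain} finishes the proof.

Suppose that $k<k_0$. The remaining narrow agents belong to $K$. They can choose untouched bundles with distinct indices, and we give them the subsets from Lemma \ref{lem:ramsey}.

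Consider a remaining flexible agent with $r>R$ plain bundles. Each of her other $n-r$ bundles lost an item, so her plain bundles lost fewer than $r$ items in total. At least $r/2$ of them lost at most one item. By \eqref{eq:plain}, she therefore has at least $R/2$ disjoint available sets of weight above $1/2$. Let each flexible agent pick one of hers independently and uniformly at random.

Every remaining agent now drops the items that lie in the set of another flexible agent. The expected total weight dropped is at most $k_0^2\cdot2/R\le\eps$. In some outcome everyone therefore keeps weight at least $1/2-4\eps$. The resulting sets are disjoint and feasible, and \eqref{eq:weights} bounds their values.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:ramsey}}]
Let $e_i^b$ be the vector equal to $\sqrt{a_i}$ on $B_i^b$ and zero elsewhere. If $i$ has no bundle with index $b\in[R]$, let $e_i^b=0$. The non-zero vectors of one agent are orthonormal. Set $\tau=\eps^2/R$, and let $\zeta>0$ be sufficiently small in terms of $R$ and $\eps$.

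Color each pair of agents $i<j$ by the following data:
\begin{itemize}
\item the numbers $\langle e_i^b,e_j^c\rangle$, rounded down to multiples of $\zeta$;
\item the set of tuples $(b,s,c,t)$ with $s,t\le1/\tau$ and $x_s(B_i^b)=x_t(B_j^c)$.
\end{itemize}
For large $N$, Ramsey's theorem gives a monochromatic set of $2N'$ agents, where $N'\ge\max\{R,1/\zeta,2\}$. Rename them $1,\dots,2N'$ in order, and let $K$ be any $R$ of them.

If $(b,s,c,t)$ occurs in the common color, then
\[
x_t(B_2^c)=x_s(B_1^b)=x_t(B_3^c)=x_s(B_2^b),
\]
so $b=c$. By \eqref{eq:weights}, no item has weight at least $\tau$ in two bundles with distinct indices.

Let $\kappa_{bc}$ be the common rounded inner products. Let $m^b$ and $\tilde m^b$ be the averages of $e_i^b$ over the first and last $N'$ agents. Then $\langle m^b,\tilde m^c\rangle=\kappa_{bc}+O(\zeta)$, while both $\|m^b\|^2$ and $\|\tilde m^b\|^2$ equal $\kappa_{bb}+O(\zeta)$. Hence $\|m^b-\tilde m^b\|=O(\sqrt\zeta)$, and
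\[
\langle e_i^b,e_j^c\rangle=\langle m^b,m^c\rangle+O(\sqrt\zeta)\qquad\text{for }i\ne j.
\]
The Gram matrix of the $m^b$ has norm at most $1$, since the triangle inequality gives $\|\sum_b z_bm^b\|\le\|z\|$ for every $z\in\mathbb R^R$.

Now fix a choice of bundles with distinct indices. Write $e_i$ for their vectors and $G$ for their Gram matrix. Entrywise, $G$ is non-negative and at most the identity plus a principal submatrix of the Gram matrix of the $m^b$, up to errors $O(\sqrt\zeta)$. Thus $\|G\|\le2+O(R\sqrt\zeta)<2+\eps$. By the Neumann series, the vector $\beta=((2+\eps)I-G)^{-1}\mathbf 1$ is positive. It satisfies $G\beta\le(2+\eps)\beta$.

Put $P=\sum_j\beta_je_j$, and give agent $i$ the fraction $\beta_ie_i(x)/P(x)$ of each item $x$ in her bundle. By Cauchy--Schwarz, she receives weight
\[
\beta_i\sum_x\frac{e_i(x)^3}{P(x)}
\ \ge\ \frac{\beta_i}{\sum_x e_i(x)P(x)}
=\frac{\beta_i}{(G\beta)_i}\ \ge\ \frac12-\eps.
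\]
Next give each agent, in full, the items of weight at least $\eps$ in her chosen bundle. There are at most $R/\eps$ such items overall, and each has weight below $\tau$ in all other chosen bundles. So there is no conflict, and nobody loses more than $\eps$. Rounding the other items by Lemma \ref{lem:round} costs at most another $\eps$.
\end{proof}

\subsection{A Matching Upper Bound}

\begin{theorem}\label{thm:tight}
For every $n\ge2$, there is an instance with monotone submodular objectives and partition matroid constraints that has no $\rho$-FMMS allocation for any $\rho>1/2$.
\end{theorem}

\begin{proof}
Each agent labels every item with a pair (color, category). A set is feasible if it has at most one item per category. Its value is $\frac12\min\{2,c\}$, where $c$ is its number of colors. Call a pair of items \emph{good} for an agent if their labels differ in both coordinates.

There are four groups $A',A'',B',B''$ of $\lfloor n/2\rfloor$ items each, and two extra items $x,y$ if $n$ is odd. The labels are
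\[
\begin{array}{l|cccccc}
 & A' & A'' & B' & B'' & x & y\\\hline
\text{agents }1,\dots,n-1 & (1,2)&(1,2)&(2,1)&(2,1)&(1,1)&(2,2)\\
\text{agent }n & (1,1)&(2,2)&(1,2)&(2,1)&(3,3)&(3,3)
\end{array}
\]
Every agent can split the $2n$ items into good pairs. In particular, agent $n$ pairs $A'$ with $A''$ and $B'$ with $B''$, after first pairing $x$ into $A'$ and $y$ into $A''$ if $n$ is odd. So all shares equal $1$.

If everyone receives more than $1/2$, then everyone receives exactly one good pair. The good pairs of the first $n-1$ agents are $\{x,y\}$ and the pairs between $A'\cup A''$ and $B'\cup B''$. The pair that they leave over is again of this form, and no such pair is good for agent $n$.
\end{proof}

\section{The Effectiveness of Mixing Bundles}\label{sec:plans}

This section concerns one agent and her plain bundles, so we omit the index $i$. Fix an integer $\ell\ge1$, and set
\begin{equation}\label{eq:constants}
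\gamma=\frac{\eps}{20},\quad
\eta=\frac{\gamma}{100},\quad
\theta=\frac{\eps}{8p\ell^3},\quad
\delta=\frac{\eta\,\theta^{p\ell^2}}{4\ell(2\ell/\eta+1)^\ell},\quad
L=L(\ell)=\Big\lceil\frac{4p\ell}{\eps\delta}\Big\rceil.
\end{equation}
Asymptotic notation refers to $k\to\infty$ with these constants fixed.

The \emph{head} of a bundle $B$ is $B_{\le\ell}$, and its \emph{tail} is $B\setminus B_{\le L}$. We call $B$ \emph{gapped} if the items between its head and its tail have total weight at most $\eps$. Let $F$ be a family of gapped bundles whose heads have a common size $h$. A \emph{mixed head} of $F$ is a set
\[
S=\{x_1(B_1),\dots,x_h(B_h)\},\qquad B_1,\dots,B_h\in F.
\]

We measure what a tail can add to $S$ as follows. For a tail item $x=x_s(B)$ with $B\in F$, put
\[
w_S(x)=\max\{0,\ f(x\mid S\cup B_{\le s-1})\},
\]
and let $w_S$ be zero elsewhere. If $S$ is feasible, we make one modification. For each $B\in F$, we can delete at most $p\ell$ items from $B$ so that its union with $S$ becomes feasible. This is because, in a matroid with ground set $E$, the exchange property requires at most $|S\cap E|$ deletions. We reset $w_S$ to zero on the deleted items.

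By \eqref{eq:weights} and \eqref{eq:plain}, we have $w_S\le2a$ and $w_S\le2/L$. If $S$ is feasible, $B\in F$ and $T\subseteq B\cap\operatorname{supp}w_S$, then submodularity gives
\begin{equation}\label{eq:complete}
S\cup T\text{ is feasible}\qquad\text{and}\qquad f(S\cup T)\ge f(S)+w_S(T).
\end{equation}

\begin{definition}
Let $V(S)=\frac1{|F|}\sum_{B\in F}w_S(B)$. A mixed head $S$ is \emph{good} if it is feasible and
\[
f(S)+\tfrac12V(S)\ge\tfrac12-3\eps.
\]
The family $F$ is a \emph{plan} if $|F|\ge\delta k$ and at least an $\eps/(4\ell)$ fraction of its mixed heads are good. The \emph{load} $\lambda_F(x)$ of a head item is the probability that it lies in a uniformly random good mixed head. Tail items of $F$ have load $1/|F|$, and all other items have load zero.
\end{definition}

A plan has $\Omega(k^h)$ good mixed heads. Hence, for $t\le3$, any $t$ given items lie in a random good mixed head with probability $O(k^{-t})$. In particular, all loads are $O(1/k)$. The next lemma shows that a suitable random plan uses items hardly more often than a random bundle does.

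\begin{lemma}\label{lem:plans}
Let $\mathcal G$ be a family of between $k/2$ and $k$ gapped bundles. For large $k$, there is a distribution over plans $F\subseteq\mathcal G$ such that $\E\lambda_F(x)\le(1+2\eta)/|\mathcal G|$ for every item $x$.
\end{lemma}

\begin{proof}
By the minimax theorem, it suffices to fix prices $q\ge0$ with $q(M)=|\mathcal G|$ and find a plan with $\sum_xq(x)\lambda_F(x)\le1+2\eta$.

\emph{Controlling the price.} At least $\eta|\mathcal G|/(1+\eta)\ge\eta k/4$ bundles have price at most $1+\eta$. Classify them by the size of their head and by the sequence of prices of their head items, rounded down to multiples of $\eta/\ell$. There are at most $\ell(2\ell/\eta+1)^\ell$ classes. Let $F$ be a largest one.

For every mixed head $S$ of $F$ and every $B\in F$, we have $q(S)\le q(B_{\le\ell})+\eta$. Thus $S$ and the tail of $B$ together cost at most $1+2\eta$. Any plan contained in $F$ therefore meets the price bound.

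\emph{Controlling feasibility.} Let $X_s=\{x_s(B):B\in F\}$. Suppose that, in one of the agent's matroids, a flat of rank less than $\ell$ contains at least $\theta|F|$ items of some $X_s$, but not all of them. Then keep only the bundles whose $s$-th item lies in this flat. Repeat while possible.

After one such step, $X_s$ lies in the ground set of that matroid and has rank less than $\ell$ there. Every further step with the same position and matroid strictly lowers this rank. Each position can involve at most $p$ matroids, since $X_s$ stays non-empty and lies in all their ground sets. There are therefore at most $p\ell^2$ steps, and the final family has $|F|\ge\delta k$.

Start with the head of a bundle in $F$, which is feasible. For $s=1,\dots,h$, replace its $s$-th item $y$ by a uniformly random item of $X_s$. Feasibility can be lost only if the new item is spanned by the other current items in one of the at most $p\ell$ matroids that meet those items. None of these spans contains $y$, so each contains fewer than $\theta|F|$ items of $X_s$. A uniformly random mixed head is thus infeasible with probability at most $p\ell^2\theta=\eps/(8\ell)$.

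\emph{Controlling the value.} Draw distinct bundles $B,B_1,\dots,B_h$ uniformly from $F$. Let $S_s=\{x_1(B_1),\dots,x_s(B_s)\}$ and $S=S_h$. By submodularity,
\[
f(S\cup B_{\le\ell})-f(S)\le\sum_{s=1}^h f(x_s(B)\mid S_{s-1}).
\]
Exchanging $B$ and $B_s$ in the $s$-th term shows that the right-hand side has expectation $\E f(S)$. Hence
\[
\E f(S\cup B_{\le\ell})\le2\E f(S).
\]
Given $B$, each item lies in $S$ with probability at most $1/(|F|-1)$. Lemma \ref{lem:sample}, applied to $f(B\cup\cdot)$, gives $\E f(S\cup B)\ge1-o(1)$.

The items between the head and the tail of $B$ add at most $2\eps$ to $S\cup B_{\le\ell}$. Resetting $w_S$ costs at most $2p\ell/L\le\eps$. So
\[
w_S(B)\ge f(S\cup B)-f(S\cup B_{\le\ell})-3\eps.
\]
Combining the three estimates yields
\[
\E\big[f(S)+\tfrac12w_S(B)\big]\ge\tfrac12-\tfrac32\eps-o(1).
\]
The quantity in brackets lies between $0$ and $\ell/2+1\le2\ell$. Drawing the bundles independently therefore changes its expectation by $o(1)$. For a uniformly random mixed head, it follows that $f(S)+V(S)/2$ has mean at least $1/2-2\eps$. It is thus at least $1/2-3\eps$ with probability at least $\eps/(2\ell)$. Subtracting the probability of infeasibility shows that $F$ is a plan.
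\end{proof}

\section{Serving Every Agent via Randomness}\label{sec:process}

We now prove Theorem \ref{thm:plain}. Each of the $k$ agents has exactly $k$ plain bundles, and we restrict $a_i$ to them. We say that an event holds \emph{with high probability} if its probability is $1-\exp(-k^{\Omega(1)})$. This permits union bounds over polynomially many events.

\subsection{Setting Up the Process}

\noindent\textbf{A common scale.}
Let $\ell_1=1$ and $\ell_{t+1}=L(\ell_t)$, and put $T=\lceil1/(\eps\eta\gamma)\rceil$. The position ranges $(\ell_t,\ell_{t+1}]$ are disjoint. For some $t\le T$, the weight in this range, averaged over all $k^2$ bundles, is therefore at most $1/T$. Fix $\ell=\ell_t$. All constants in \eqref{eq:constants} now lie in a finite set determined by $p$ and $\eps$.

By Markov's inequality, at most $\gamma k$ agents have more than $\eta k$ bundles that are not gapped. Choose $\lceil\gamma k\rceil$ agents that include all of these, and call them \emph{early}. The others are \emph{late}.

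\smallskip
\noindent\textbf{Ignored bundles.}
Let $u_j(x)=a_j(x)+1$ if $x$ lies in a head of agent $j$, and $u_j(x)=a_j(x)$ otherwise. Then $u_j(M)=O(k)$. Agent $j$ \emph{ignores} a bundle $B$ of another agent if $u_j(B)>k^{0.9}$. She ignores $O(k^{0.1})$ bundles of each other agent.

A bundle is \emph{busy} if more than $k^{0.2}$ agents ignore it. By double counting, each agent has $O(k^{0.9})$ busy bundles. Busy bundles will never be used.

\smallskip
\noindent\textbf{Choosing plans.}
Each late agent has at least $(1-2\eta)k$ bundles that are gapped and not busy. She draws a plan $F_i$ among them, independently, by Lemma \ref{lem:plans}. Write $\lambda_i=\lambda_{F_i}$. Every item satisfies
\[
\E\sum_{i\text{ late}}\lambda_i(x)\le(1-\gamma)\frac{1+2\eta}{1-2\eta}\le1-0.95\gamma.
\]
Call $x$ \emph{overloaded} if $\sum_i\lambda_i(x)>1-0.9\gamma$. The summands are $O(1/k)$, so Lemma \ref{lem:freedman} bounds the probability of this by $e^{-\Omega(k)}$. There are at most $\ell k^2$ head items, and $\sum_ja_j(M)=k^2$. We can therefore fix plans such that no head item is overloaded, and the overloaded items have total weight at most $1$, summed over all agents. For an early agent, let $F_i$ be the family of all her bundles.

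\smallskip
\noindent\textbf{Rules of the process.}
In Phase 1, each early agent selects a bundle. In Phase 2, each late agent takes a mixed head. In Phase 3, each late agent may select a bundle to supply her tail. An agent \emph{uses} one of her bundles when she selects it or takes a head item from it. She uses at most $\ell+1$ bundles.

We will impose several conditions, and halt the process as soon as one fails. Each estimate is made for the history up to that moment. Lemma \ref{lem:freedman} then bounds the probability that a given condition is the first to fail. The first condition is
\begin{equation}\label{C1}
\text{each agent ignores at most $k^{0.2}$ of the selected bundles.}\tag{C1}
\end{equation}
In every selection below, each bundle has probability $O(1/k)$, given the history and the identity of the selecting agent. A fixed agent thus ignores the selected bundle with conditional probability $O(k^{-0.9})$. There are at most $k$ selections, so \eqref{C1} holds with high probability.

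Suppose that agent $i$ selects $B_i$ and that agent $j$ ignores it. From then on, every bundle $B$ of $j$ with $a_i(B_i\cap B)>k^{-0.3}$ is \emph{barred}, and $j$ may not use it. By \eqref{C1}, each agent has at most $k^{0.5}$ barred bundles.

At the end, agent $i$ \emph{yields} all items of $B_i$ that lie in bundles used, after her selection, by agents who ignore $B_i$. Since $B_i$ is not busy, the weight she yields is at most
\begin{equation}\label{eq:yield}
k^{0.2}(\ell+1)k^{-0.3}=o(1).
\end{equation}

\subsection{Phase 1: Creating Slack}

The early agents act in a fixed order. Each selects a bundle and \emph{claims} a subset of it. For every agent $j$, let $C_j$ be the union of the claims made so far by other agents from bundles that $j$ does not ignore. We require
\begin{equation}\label{C2}
\sum_{B\in F_j}a_j(B\cap C_j)\le\gamma|F_j|\qquad\text{for every agent }j.\tag{C2}
\end{equation}

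On her turn, agent $i$ selects $B_i$ uniformly among her bundles that are neither busy nor barred and satisfy $a_i(B_i\cap C_i)\le\eps$. By \eqref{C2}, the last requirement excludes at most $\gamma k/\eps=k/20$ bundles. She therefore has at least $0.9k$ choices.

By \eqref{eq:plain}, the bundle splits into three parts of weight at most $1/2$: a longest prefix of weight at most $1/2$, the next item, and the rest. She discards a uniformly random part and claims the other two. Thus she claims any given item with conditional probability at most
\begin{equation}\label{eq:early}
\frac23\cdot\frac1{0.9k}\le\frac3{4k}.
\end{equation}

Each claim increases the left-hand side of \eqref{C2} by at most $k^{0.9}$. By \eqref{eq:early}, the conditional expectations of these increases sum to at most $0.76\gamma|F_j|$. Since $|F_j|\ge\delta k$, Lemma \ref{lem:freedman} with $b=k^{0.9}$ and $v=O(k^{1.9})$ shows that \eqref{C2} holds with high probability.

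An early agent finally receives her claim, without the items that were in $C_i$ on her turn and without those she yields. By \eqref{eq:weights} and \eqref{eq:yield}, this set is feasible and has value at least $1/2-\eps-o(1)$.

\subsection{Phase 2: Packing the Heads}

The late agents now act in a fixed order. Agent $j$ will take a good mixed head $S_j$ of $F_j$ that avoids $C_j$ and all earlier heads. We choose it with a bias that compensates for the items already gone.

Number the turns of Phases 1 and 2 consecutively, and fix a late agent $j$. Before her turn, a head item of $F_j$ is \emph{deleted} for her when it enters $C_j$ or is taken in another agent's head. For an item $x$ not yet deleted, let $d_t(x)$ be the conditional probability that it is deleted for $j$ at step $t$. Define
\[
Z_j(x)=\frac{\mathbf 1[x\text{ is not deleted for }j]}{\prod_t(1-d_t(x))},
\qquad Z_j(S)=\prod_{x\in S}Z_j(x),
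\]
where the first product runs over the steps so far, and $Z_j(x)=0$ after deletion. Let $\omega_j$ be the uniform distribution on her good mixed heads. Until her turn, we require
\begin{equation}\label{C3}
\Big|\sum_S\omega_j(S)Z_j(S)-1\Big|\le k^{-0.04},
\qquad
\sum_{S\ni x}\omega_j(S)Z_j(S\setminus\{x\})\le\lambda_j(x)+k^{-1.04}
\tag{C3}
\end{equation}
for every head item $x$ of $F_j$.

On her turn, she picks $S_j$ with probability proportional to $\omega_j(S)Z_j(S)$, among the good mixed heads that use no barred bundle.

\begin{lemma}\label{lem:heads}
These choices are well defined, and \eqref{C3} holds with high probability.
\end{lemma}

\begin{proof}
For a head item $x$, put $\mu_t(x)=3/(4k)$ if step $t$ belongs to Phase 1. Put $\mu_t(x)=\lambda_i(x)+\eta/k$ if it is the turn of the late agent $i$. Since $x$ is not overloaded,
\[
\sum_t\mu_t(x)\le0.76\gamma+(1-0.9\gamma)+\eta\le1-\gamma/10.
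\]
Let $z_t(x)=(1-\sum_{s\le t}\mu_s(x))^{-1}\le10/\gamma$. We show by induction that, after step $t$, every waiting late agent $j$ has $Z_j(x)\le z_t(x)$.

It suffices to prove $d_t(x)\le\mu_t(x)z_{t-1}(x)$, because
\[
\frac{z_{t-1}(x)}{1-\mu_t(x)z_{t-1}(x)}=z_t(x).
\]
In Phase 1 this follows from \eqref{eq:early}. On the turn of a late agent $i$, the induction hypothesis gives $Z_i(S)=O(1)$. Her mixed heads that use barred bundles therefore have total weight $O(k^{-0.5})$ under $\omega_iZ_i$. By \eqref{C3}, her normalizing constant is $1+o(1)$. She thus takes a head item $x$ of $F_i$ with probability at most
\[
(1+o(1))Z_i(x)\big(\lambda_i(x)+k^{-1.04}\big)\le z_{t-1}(x)\mu_t(x).
\]
This completes the induction. In particular, $Z_j(S)=O(1)$ and $d_t(x)=O(1/k)$ throughout.

Consider a sum $W=\sum_S\nu(S)Z_j(S)$ over sets of at most $\ell$ head items of $F_j$. Suppose that $\nu\ge0$ has total mass $O(1)$, mass $O(1/k)$ on the sets containing any given item, and mass $O(1/k^2)$ on those containing any given pair. The first sum in \eqref{C3} has this form, and so does $k$ times the second.

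Let $D$ be the set deleted for $j$ in step $t$. We have $\E_t|D|=O(1)$. Also $|D|\le k^{0.9}$, since claims from ignored bundles delete nothing. Hence $\E_t|D|^2=O(k^{0.9})$. The change $\Delta W$ in this step satisfies
\[
|\Delta W|=O\big((1+|D|)/k\big)=O(k^{-0.1}),
\qquad
\E_t(\Delta W)^2=O(k^{-1.1}).
\]
For a set $S$ with no deleted item, the Bonferroni inequalities give, conditionally on the history,
\[
\Pr[S\cap D=\emptyset]
=\prod_{x\in S}(1-d_t(x))
+O\Big(k^{-2}+\sum_{\{x,y\}\subseteq S}\Pr[x,y\in D]\Big).
\]
Consequently $|\E_t\Delta W|=O((1+\E_t|D|^2)/k^2)=O(k^{-1.1})$.

Over at most $k$ steps, both the total drift and the sum of conditional second moments are $O(k^{-0.1})$. By Lemma \ref{lem:freedman}, with high probability $W$ stays within $k^{-0.04}$ of its initial value. The initial values of our sums are $1$ and $k\lambda_j(x)$. A union bound over $O(k^2)$ sums proves the lemma.
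\end{proof}

\subsection{Phase 3: Sharing the Tails}

For a late agent $i$, obtain $w_i$ from $w_{S_i}$ by setting it to zero on all chosen heads, on $C_i$, and on the overloaded items. Let $V_i=\frac1{|F_i|}\sum_{B\in F_i}w_i(B)$. Compared with $V(S_i)$, this loses at most
\[
\frac{2\ell}{\delta L}+2\gamma+\frac2{\delta k}\le\eps.
\]
Since $S_i$ is good,
\begin{equation}\label{eq:remaining}
f_i(S_i)+V_i/2\ge1/2-4\eps.
\end{equation}
Define $m_i(x)=1/|F_i|$ if $w_i(x)>0$, and $m_i(x)=0$ otherwise. We removed the overloaded items, so $\sum_im_i(x)\le1$ for every $x$.

\begin{lemma}\label{lem:tails}
Phase 3 can be run so that its conditions fail with probability at most $1/2+o(1)$. If the process does not halt, it gives disjoint sets $T_i\subseteq\operatorname{supp}w_i$, each within one bundle of $F_i$, such that $w_i(T_i)\ge V_i/2-2\eps$.
\end{lemma}

\begin{proof}
Set $g_i=V_i/2-\eps\le1$. Agents with $g_i\le\eps$ receive $T_i=\emptyset$ and take no further part. Each other agent is \emph{served} once, at which point she selects a bundle $B_i\in F_i$ and a fraction $c_i\in(0,1]$.

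\emph{Serving an agent.} For an unserved agent $j$, let $r_j(x)$ be the product of $1-c_i$ over the served agents $i$ such that $x\in B_i$, $w_i(x)>0$, and $j$ does not ignore $B_i$. Put
\[
v_j(B)=\sum_{x\in B}w_j(x)r_j(x)\le2.
\]
Call $B\in F_j$ \emph{live} if it is not barred and $v_j(B)\ge g_j$. Define
\[
A_j=\frac1{g_j|F_j|}\sum_{B\text{ live}}v_j(B),
\qquad
\Phi_j=\frac1{g_j|F_j|}\sum_{B\text{ live}}\big(v_j(B)-g_j\big).
\]
We require
\begin{equation}\label{C4}
\Phi_j\ge\eps\qquad\text{for every unserved agent }j.\tag{C4}
\end{equation}
In particular, $\eps\le A_j\le2/\eps$.

When $i$ is served, she selects a live bundle $B_i$ with probability proportional to $v_i(B_i)$, and sets $c_i=g_i/v_i(B_i)$. Each bundle has probability $O(1/k)$, as promised for \eqref{C1}. Given the history and that $i$ is served, every item satisfies
\begin{equation}\label{eq:rate}
\E\big[c_i\,\mathbf 1[x\in B_i,\ w_i(x)>0]\big]\le m_i(x)/A_i.
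\end{equation}

\emph{The order of service.} Let $\sigma=\eps^3\delta/16$ and $\xi=\eps\sigma/(4k)$. Every agent has a balance $b_i$, initially $1$. Repeat the following until everyone is served.
\begin{itemize}
\item If some unserved agent has $b_i\le\sigma$, serve her. This is a \emph{forced} step.
\item Otherwise, perform an \emph{ordinary} step. Serve at most one agent, choosing each unserved $i$ with probability $h_i=\xi A_i/b_i\le1/(2k)$. Decrease the balance of every agent $i$ who remains unserved by $\xi A_i$, using the value of $A_i$ before the step.
\end{itemize}
There are at most $k+\lceil1/(\xi\eps)\rceil=O(k)$ steps, and balances stay above $\sigma/2$. Moreover, the sum of $\xi A_j$ over the ordinary steps in which $j$ takes part is at most $1$.

Let $Y_i=\mathbf 1[i\text{ is unserved}]/b_i$. An ordinary step preserves its expectation: with probability $1-h_i$ the agent remains unserved, and her balance is then multiplied by $1-h_i$. Forced steps do not increase $Y_i$. So $Y_i$ is a non-negative supermartingale starting at $1$, and it reaches $1/\sigma$ with probability at most $\sigma$. By Markov's inequality, the condition
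\begin{equation}\label{C5}
\text{there are at most $2\sigma k$ forced steps}\tag{C5}
\end{equation}
fails with probability at most $1/2$.

For every item, $\Lambda(x)=\sum_im_i(x)Y_i$ is a supermartingale that starts at most at $1$. It is always $O(1)$ and changes by $O(1/k)$ per step. Call $x$ \emph{hot} once $\Lambda(x)>1+\eps/4$. By Lemma \ref{lem:freedman}, a given item becomes hot with probability $e^{-\Omega(k)}$. Markov's inequality shows that, with high probability,
\begin{equation}\label{C6}
\sum_ja_j(\{x:x\text{ is hot}\})\le1.\tag{C6}
\end{equation}

\emph{Every agent keeps a surplus.} Disregarding barred bundles, the initial value of $\Phi_j$ is at least $(V_j-g_j)/g_j\ge1+2\eps$. Barring, before or during this phase, costs $O(k^{-0.5})$ in total. Call the remaining decrease of $\Phi_j$ its \emph{damage}.

Put $\pi_j(x)=w_j(x)r_j(x)/(g_j|F_j|)$ on her live bundles, and zero elsewhere. Then $\pi_j(M)=A_j$. Serving $i$ causes no damage if $j$ ignores $B_i$. Otherwise it causes damage at most
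\[
c_i\sum_{x\in B_i:\,w_i(x)>0}\pi_j(x)\le\frac{2k^{0.9}}{\eps\delta k}=O(k^{-0.1}).
\]
By \eqref{eq:rate} and \eqref{C6}, the expected damage in an ordinary step is at most
\[
\sum_{i\text{ unserved}}\frac{h_i}{A_i}\sum_x\pi_j(x)m_i(x)
=\xi\sum_x\pi_j(x)\Lambda(x)
\le(1+\eps/4)\,\xi A_j+O(k^{-2}).
\]
These bounds sum to at most $1+\eps/4+o(1)$. In a forced step that serves $i$, the expected damage is at most $A_j/(A_i\delta k)\le2/(\eps^2\delta k)$. By \eqref{C5}, forced steps contribute at most $\eps/4+o(1)$ in total.

Apply Lemma \ref{lem:freedman} with $b,v=O(k^{-0.1})$. With high probability, the actual damage is at most $1+\eps/2+o(1)$. This leaves $\Phi_j\ge3\eps/2-o(1)$, so \eqref{C4} holds with high probability.

\emph{Rounding.} Suppose that everyone has been served. Put $y_i(x)=c_ir_i(x)$ for the items of $B_i\cap\operatorname{supp}w_i$ that $i$ does not yield, with $r_i$ evaluated when she was served. Let $y_i$ be zero elsewhere. By the choice of $c_i$ and by \eqref{eq:yield},
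\[
\sum_xw_i(x)y_i(x)\ge g_i-o(1).
\]
Fix an item $x$, and list the agents with $y_i(x)>0$ as $i_1,i_2,\dots$ in order of service. None ignores the bundle of an earlier one, since the earlier agent would have yielded $x$. Therefore
\[
\sum_iy_i(x)\le\sum_tc_{i_t}\prod_{s<t}(1-c_{i_s})\le1.
\]
Lemma \ref{lem:round} now gives disjoint sets with $w_i(T_i)\ge g_i-o(1)-2/L\ge V_i/2-2\eps$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:plain}}]
The process halts with probability at most $1/2+o(1)$. For large $k$, fix an outcome in which it runs to completion.

The early agents receive the sets described in Phase 1. Each late agent receives $S_i\cup T_i$. By \eqref{eq:complete}, \eqref{eq:remaining} and Lemma \ref{lem:tails}, this set is feasible and has value at least $1/2-6\eps$.

The chosen heads are disjoint, the sets $T_i$ are disjoint, and every $T_i$ avoids all chosen heads. Finally, consider an early agent $i$ and any agent $j$ who acts after her. If $j$ ignores $B_i$, then $i$ yields whatever $j$ could receive from it. Otherwise the claim of $i$ lies in $C_j$, which $j$ avoids. Thus all the final sets are disjoint.
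\end{proof}

\section{Discussion and Open Questions}\label{sec:discussion}

For every fixed $p$, the best FMMS guarantee under $p$-matchoid constraints tends to $1/2$, with or without monotonicity. Three questions remain.

\smallskip
\noindent\textit{Few agents.}
Our $n_0$ comes from iterating the function $L$ and applying Ramsey's theorem. Does a $1/2$-FMMS allocation exist for every $n$? Theorem \ref{thm:tight} shows that this would be optimal for each $n\ge2$.

\smallskip
\noindent\textit{Arbitrary constraints.}
We use the matroids only in Section \ref{sec:plans}, to make mixed heads feasible and compatible with tails. General $p$-systems can forbid mixing altogether. Every finite independence system is an intersection of finitely many matroids, so an $n_0$ independent of $p$ would establish the asymptotic threshold $1/2$ for all XOS valuations.

\smallskip
\noindent\textit{Efficient protocols.}
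Our process starts from the agents' maximin partitions, which are hard to compute. For a single matroid, can $1/2-o(1)$ be reached in polynomial time with value and independence oracles? It would be especially interesting to achieve this with a protocol as simple as those of \cite{ABLLR}.

\end{document}
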